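\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{IntroA}{Theorem 2.2.2}
\newtheorem*{IntroB}{Theorem 3.5.1}
\newtheorem*{IntroC}{Theorem 4.3.1}
\newtheorem*{IntroD}{Theorem 3.6.1}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
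\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\FF}{\mathrm{FF}}
\DeclareMathOperator{\Schur}{Schur}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\rank}{rank}

\title{Admissible tensor products over a smooth base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Matteo showed that the factors of a Hodge-Tate, de Rham, semi-stable or crystalline tensor product of $B$-pairs over a $p$-adic field have the same property up to a twist. We extend this to $B$-pairs, and hence to $p$-adic local systems, over a smooth base of any dimension. The Hodge-Tate and de Rham statements always hold. Over a smooth formal scheme, the other two are governed by one class in the second cohomology group of the special fibre. They hold if the base is affine, or a curve, or proper with ramification index $e<p-1$, or if one of the ranks is prime to $p$. Counterexamples show that these bounds are optimal. Over a proper base the twist always exists on a finite \'etale cover. The same results hold for Schur functors.
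\end{abstract}

\maketitle

\section*{Introduction}

Let $K/\Qp$ be a finite extension with residue field $k$ and ramification index $e$. Suppose that the tensor product of two nonzero $B$-pairs over $K$ is Hodge-Tate, de Rham, semi-stable or crystalline. By \cite[thms. 2.3.2 and 3.2.1]{DM13}, the two factors then acquire that property after opposite twists by a character of $G_K$. In this paper we replace the point $\Spa K$ by a smooth base, so that Galois representations become $p$-adic local systems, and we find the exact range in which this theorem remains true.

Let $X$ be a smooth, geometrically connected rigid space over $K$ and let $E/\Qp$ be finite. A $B^{\otimes E}_{|X}$-pair is a vector bundle with an action of $E$ on the relative Fargues-Fontaine curve of $X$. The $E$-local systems on $X$ form a full tensor subcategory, and we call those of rank one \emph{characters}. For a partition $u=(u_1,\dots,u_r)$ of $n$, we use the notation $r(u)$ of \cite{DM13}: it is $r+1$ if all the $u_i$ are equal, and $r$ otherwise.

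\begin{IntroA}
Let $W$ and $W'$ be nonzero $B^{\otimes E}_{|X}$-pairs. If $W\otimes W'$ is Hodge-Tate (resp.\ de Rham), then so are $W(\mu^{-1})$ and $W'(\mu)$ for some character $\mu$ with coefficients in a finite extension of $E$. If $\rank(W)\geq r(u)$ and $\Schur^u(W)$ is Hodge-Tate (resp.\ de Rham), then so is $W(\mu^{-1})$ for some such $\mu$.
\end{IntroA}

Our main results concern the other two conditions. Let $\fX$ be a smooth, separated, quasi-compact $p$-adic formal scheme over $\cO_K$, with generic fibre $X$ and geometrically connected special fibre $Y$.

\begin{IntroB}
Let $W$ and $W'$ be $B^{\otimes E}_{|X}$-pairs of ranks $d,d'\geq1$ such that $W\otimes W'$ is semi-stable (resp.\ crystalline). There is a class
\[o(W)\in\ker\big(H^2(Y,\Qp/\Zp)\to H^2(X,\Qp/\Zp)\big),\]
killed by $\gcd(d,d')$, which vanishes if and only if $W(\mu^{-1})$ and $W'(\mu)$ are semi-stable (resp.\ crystalline) for some character $\mu$ with coefficients in a finite extension of $E$. Such a character exists in each of the following cases:
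\begin{itemize}
\item[(i)] $\fX$ is affine;
\item[(ii)] $\dim Y\leq 1$;
\item[(iii)] $\fX$ is proper and $e<p-1$;
\item[(iv)] $p$ does not divide $\gcd(d,d')$.
\end{itemize}
\end{IntroB}

The same holds for $\Schur^u(W)$, with $n$ in place of $d'$ (theorem \ref{schur}). The theorems of \cite{DM13} are the case $\fX=\Spf\cO_K$. One might hope that $o(W)$ is always zero. This is false, and the list above cannot be improved.

\begin{IntroC}
Let $K$ be arbitrary, let $h\geq2$, and let $d,d'$ be positive multiples of $p$. There exist $\fX$ with $\dim Y=h$ and representations $V,V'$ of $\pi_1(X)$ with finite image, of dimensions $d,d'$, with the following properties. The representation $V\otimes V'$ is crystalline, and so is $\Schur^u(V)$ whenever $p\mid n$. No twist of $V$ by a character is semi-stable, even after a finite extension of $K$. If $e\geq p-1$, then $\fX$ can be taken to be projective.
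\end{IntroC}

Thus, once $K$, the dimension and the ranks are fixed, the twist always exists over every $\fX$ exactly when (ii) or (iv) holds, and over every proper $\fX$ exactly when (ii), (iii) or (iv) holds. We also settle the question for each individual proper $\fX$.

\begin{IntroD}
Suppose that $\fX$ is proper. In theorems \ref{main} and \ref{schur}, the character $\mu$ always exists after pullback to a finite \'etale cover of $\fX$. It exists on $X$ itself for all $W,W'$ as in theorem \ref{main} if and only if $H^2(\pi_1(Y),\Q/\Z)\to H^2(\pi_1(X),\Q/\Z)$ is injective.
\end{IntroD}

Over a point, the most general results of this kind for Galois representations are the lifting theorems of Wintenberger \cite{Win95}, Conrad \cite{Con11} and Patrikis \cite{Pat19}. Corollary \ref{groups} is a relative version of their results on central tori. Trianguline analogues are studied in \cite{BDM21} and \cite{Con21}. For local systems on a space with a $K$-point, the de Rham part of theorem \ref{dR} already follows from \cite{DM13} and the rigidity theorem of Liu and Zhu \cite{LZ17}; see \cite{Shi18} and \cite{Pet23} for related results on weights and twists. Crystalline local systems are not rigid in this way. They can be recognized pointwise \cite{GY24}, but this does not produce a single character that works at all points. Projective crystalline local systems with small weights were studied in \cite{SYZ22}. We do not consider semi-stable local systems over bases with bad reduction.

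Like Wintenberger, we lift on the side of filtered $\varphi$-modules. We show that, \'etale locally on $\fX$, the isocrystal attached to $\End(W)$ is the endomorphism algebra of an isocrystal $D$. The Fargues-Fontaine curve then provides a character that compares $W$ with $D$, and $o(W)$ is the obstruction to gluing these characters. The $p$-adic monodromy theorem is not used. The bound $e<p-1$ also appears in the work of Li and Liu \cite{LL22} on specialization of geometric \'etale cohomology; we obtain it from the filtration by units used in \cite{BK86}.

\section{Notation and generalities}

\subsection{Notation}
Let $\pi$ be a uniformizer of $K$ and let $K_0$ be the maximal unramified subfield of $K$. Our conclusions allow a finite extension of $E\subset\Qpbar$, so we enlarge $E$ whenever it is convenient. In particular, $E$ contains all the conjugates of $K$, and we put $\Sigma=\Hom_{\Qp}(K,E)$. Cohomology is \'etale cohomology and $\pi_1$ is the profinite fundamental group. We identify the group of roots of unity of the coefficient field $\Qpbar$ with $\Q/\Z$. The definitions below do not require $X$ to be connected, and we also apply them to spaces \'etale over $X$.

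\subsection{$B^{\otimes E}_{|X}$-pairs}
A \emph{test space} is an affinoid perfectoid space $S=\Spa(A,A^+)$ over $X$ such that $A$ admits a continuous $\Cp$-algebra structure. Let $\FF_S$ be the Fargues-Fontaine curve of $S^\flat$. It contains $S$ as the divisor $t=0$. A $B^{\otimes E}_{|X}$-pair $W$, or simply a $B$-pair, is a family of vector bundles on the curves $\FF_S\otimes_{\Qp}E$ which is compatible with pullback. Equivalently, it consists of a module $W_{\mathrm e}$ of sections with poles along $S$ and a lattice $W^+_{\dR}$, the completion along $S$; see \cite[\S\S8.9, 9.3]{KL15}. For $X=\Spa K$ these are the $B$-pairs of \cite{Ber08} and \cite{DM13}.

We use three facts from \cite{KL15} and \cite[\S II.2]{FS21}. Vector bundles on $\FF_S$ satisfy descent for the v-topology. Their fibrewise degree is locally constant. Those which are fibrewise semistable of slope $0$, in the sense of Harder and Narasimhan, are the local systems.

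For $a\in E^\times$ and $m\in\Z^\Sigma$, consider the filtered $\varphi$-module $K_0\otimes_{\Qp}E$ with $\varphi(1)=a$ and with jump $m_\tau$ at $\tau\in\Sigma$. Let $\one(a,m)$ be the pullback to $X$ of the associated crystalline $B$-pair.

\begin{Lem}\label{rankone}
Let $\Lambda$ be a $B$-pair of rank one and let $d\geq1$. After enlarging $E$:
\begin{itemize}
\item[(i)] $\Lambda\simeq\one(a,0)\otimes\mu$ for some $a$ and some character $\mu$;
\item[(ii)] $\Lambda\otimes\Lambda'^{\otimes -d}$ is a character of finite order for some $\Lambda'$ of rank one;
\item[(iii)] if a positive power of $\Lambda$ is trivial, then $\Lambda$ comes from a character of $\pi_1(X)$ of finite order.
\end{itemize}
\end{Lem}

\begin{proof}
At a geometric point $S$, the Harder-Narasimhan filtration of $\Lambda$ is stable under $E$ and $\FF_S\otimes E$ is connected. So $\Lambda$ has a single slope, which does not depend on $S$. Since $\one(a,0)$ has slope $-v_p(a)$, this gives (i).

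The group $E^\times$ is the product of a finite group and of $\Z\times\Zp^{[E:\Qp]}$. By choosing $d$-th roots of generators of the second factor, we get a finite extension $F/E$ and a continuous homomorphism $s_d:E^\times\to F^\times$ such that $x\mapsto s_d(x)^d/x$ has finite order. For (ii), take $\Lambda'=\one(a^{1/d},0)\otimes s_d(\mu)$.

In (iii), $\Lambda$ has slope $0$ and is therefore a local system. Suppose that $\Lambda^{\otimes q}$ is trivial, and adjoin to $E$ the $q$-th roots of all its elements; this is a finite extension. The sections $x$ with $x^{\otimes q}=1$ then form a torsor under the $q$-th roots of unity.
\end{proof}

\subsection{Endomorphism algebras}\label{SN}
We use the Skolem-Noether theorem in the following form. Let $U$ and $V$ be vector bundles of rank $d\geq1$ in characteristic zero. Given an isomorphism of algebras $\End(U)\simeq\End(V)$, the sheaf $\Lambda=\Hom_{\End(U)}(U,V)$ is a line bundle and $U\otimes\Lambda\simeq V$. This commutes with pullback, so it applies to $B$-pairs.

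Moreover, every linear derivation of $\End(U)$ is $\ad(x)$ for a unique $x$ of trace zero. Hence, if $b$ is a basis of $\det U$, a connection on the algebra $\End(U)$ is induced by a unique connection on $U$ for which $b$ is horizontal. If the former is integrable then so is the latter, because its curvature is central and has trace zero.

\begin{Lem}\label{formal}
Let $\cC$ be a class of $B$-pairs which contains the $\one(a,m)$ and is stable under extension of $E$, sums, direct summands, tensor products and duals. Let $W$ and $W'$ be nonzero.
\begin{itemize}
\item[(i)] If $W\otimes W'\in\cC$, or if $\rank(W)\geq r(u)$ and $\Schur^u(W)\in\cC$, then $\End(W)\in\cC$.
\item[(ii)] If $W\otimes\Lambda\in\cC$ for some $\Lambda$ of rank one, then $W(\mu^{-1})\in\cC$ for some character $\mu$. If in addition $W\otimes W'\in\cC$, then $W'(\mu)\in\cC$.
\end{itemize}
\end{Lem}

\begin{proof}
The unit object is a summand of $\End(W')$, so $\End(W)$ is a summand of $\End(W\otimes W')$. If $d=\rank(W)\geq r(u)$, then $\Schur^u(E^d)$ is an irreducible representation of $\GL_d$ of dimension $>1$. The simple group $\PGL_d$ therefore acts faithfully on the self-dual representation $\End(\Schur^u(E^d))$, and $\End(E^d)$ is a summand of a sum of its tensor powers. Applying the tensor functor from representations of $\GL_d$ to $B$-pairs defined by $W$, we get (i).

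The first claim of (ii) follows from lemma \ref{rankone}(i). For the second, $W'(\mu)$ is a summand of $(W\otimes W')\otimes W(\mu^{-1})^\vee$.
\end{proof}

\section{Hodge-Tate and de Rham tensor products}

\subsection{Hodge-Tate and de Rham $B$-pairs}
We treat the two cases together. In the de Rham case, an \emph{object} is a vector bundle $D$ on $X$ with an integrable connection $\nabla$ and a filtration by subbundles satisfying Griffiths transversality. We put
\[\M(D)=\Fil^0(D\otimes\cO\B_{\dR})^{\nabla=0}\quad\text{and}\quad W^\sharp=W_{\dR}^+,\]
regarded as sheaves on the pro-\'etale site of $X$. In the Hodge-Tate case, an object is a graded vector bundle with a Higgs field $\nabla$ of degree $-1$. We put $\M(D)=\gr^0(D\otimes\gr\cO\B_{\dR})^{\nabla=0}$ and $W^\sharp=W^+_{\dR}/tW^+_{\dR}$.

In both cases $\M$ is a fully faithful tensor functor; see \cite[thm. 7.6]{Sch13}, and \cite[cor. 6.15, prop. 6.16]{Sch13} for the graded period sheaf. The $B$-pair $W$ is \emph{de Rham} (resp.\ \emph{Hodge-Tate}) if $W^\sharp$ is in the essential image of $\M$. By full faithfulness, these conditions are \'etale local on $X$ and define classes as in lemma \ref{formal}.

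\begin{Lem}\label{split}
Let $W$ be a $B$-pair of rank $d\geq1$ with $\End(W^\sharp)=\M(\cA)$. There is $m\in\Z^\Sigma$ such that, \'etale locally on $X$, the algebra $\cA$ is $\End(M)$ for an $E$-linear object $M$ with $\M(\det M)\simeq\one(1,m)^\sharp$.
\end{Lem}

\begin{proof}
By full faithfulness, $\cA$ is an algebra over $\cO_X\otimes_{\Qp}E$ and $\cA\otimes\cA^{\mathrm{op}}\to\End(\cA)$ is an isomorphism of objects. So $\gr\cA$ is a graded Azumaya algebra. \'Etale locally it is a matrix algebra, and its grading is a cocharacter of $\PGL_d$ which we may take to be diagonal. Then $\gr^0\cA$ contains an idempotent of rank one. In the de Rham case we lift it through the nilpotent ideal $\Fil^1\cA$ of $\Fil^0\cA$. Call the resulting idempotent $f$.

Give $M=\cA f$ the induced filtration or grading. The map $\cA\to\End(M)$ is an isomorphism on graded pieces, hence a filtered isomorphism. Put $\nabla_M(x)=\nabla(x)f$. This operator lowers the filtration by at most one (resp.\ has degree $-1$), and it induces $\nabla$ on $\cA$. Localize so that $\det M$ has a basis $b$. In the de Rham case, add a scalar $1$-form to $\nabla_M$ so that $b$ is horizontal; this preserves transversality. In the Hodge-Tate case, $\nabla_M$ already has trace zero. In both cases the curvature is central and has trace zero, so $M$ is an object.

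Shift the filtration or grading so that its smallest jump is $0$ on each connected component. At a geometric point, $\gr\cA$ determines its graded simple module up to a shift, so the jumps of $M$ now depend only on $\cA$. Their sum is therefore a locally constant function on $X\otimes_{\Qp}E$. As $X$ is geometrically connected, it is an element $m$ of $\Z^\Sigma$.
\end{proof}

\subsection{Tensor products and Schur $B$-pairs}

\begin{Prop}\label{normal}
Let $W\neq0$ be such that $\End(W)$ is Hodge-Tate (resp.\ de Rham). There is a $B$-pair $\Lambda$ of rank one such that $W\otimes\Lambda$ is Hodge-Tate (resp.\ de Rham) and has determinant $\one(1,m)\otimes\varepsilon$, where $m\in\Z^\Sigma$ and $\varepsilon$ is a character of finite order.
\end{Prop}

\begin{proof}
Let $m$ be as in lemma \ref{split}. By lemma \ref{rankone}(ii), we can twist $W$ so that $\det W\simeq\one(1,m)\otimes\varepsilon$. This does not change $\End(W)$. \'Etale locally on $X$, paragraph \ref{SN} gives $W^\sharp\simeq\M(M)\otimes\cL$ with $\cL$ of rank one. Taking determinants gives $\cL^{\otimes d}\simeq\varepsilon^\sharp$, so some power $\cL^{\otimes q}$ is trivial.

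Units of $\widehat\cO_X\otimes E$ have $q$-th roots locally for the pro-\'etale topology, and such roots lift uniquely to $\B^+_{\dR}\otimes E$. The sections $x$ of $\cL$ with $x^{\otimes q}=1$ therefore form a torsor under the finite \'etale group $\mathrm{Res}_{E/\Qp}\bmu_q$. This torsor is a finite \'etale cover on which $\cL$ is trivial. So $W^\sharp$ lies in the image of $\M$ \'etale locally, hence globally.
\end{proof}

\begin{Thm}\label{dR}
Let $W$ and $W'$ be nonzero $B^{\otimes E}_{|X}$-pairs. If $W\otimes W'$ is Hodge-Tate (resp.\ de Rham), then so are $W(\mu^{-1})$ and $W'(\mu)$ for some character $\mu$ with coefficients in a finite extension of $E$. If $\rank(W)\geq r(u)$ and $\Schur^u(W)$ is Hodge-Tate (resp.\ de Rham), then so is $W(\mu^{-1})$ for some such $\mu$.
\end{Thm}

\begin{proof}
Combine lemma \ref{formal} and proposition \ref{normal}.
\end{proof}

If $W$ comes from a representation of $\pi_1(X)$, then the character constructed here is $s_d(\kappa\det W)$ for a character $\kappa$ of $G_K$. It is thus a character of $\pi_1(X)$. The same will be true in the next section, where we only modify it by characters of finite order.

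\section{Semi-stable and crystalline tensor products}

From now on, $\fX$, $X$ and $Y$ are as in the introduction.

\subsection{Semi-stable $B$-pairs}
A \emph{filtered $(\varphi,N)$-isocrystal} consists of a convergent $F$-isocrystal $D$ on $Y$, a horizontal nilpotent endomorphism $N$ with $N\varphi=p\varphi N$, and a filtration on the associated flat bundle $D_K$ on $X$ as in paragraph 2.1. These form a stack for the \'etale topology of $\fX$. If $\fX=\Spf R$, we can write $R=R_0\otimes_{\cO_{K_0}}\cO_K$ with $R_0$ formally smooth over $\cO_{K_0}$, and choose a Frobenius lift $\varphi$ on $R_0$. A convergent $F$-isocrystal is then a finite projective $R_0[1/p]$-module $D$ with an integrable connection and a horizontal isomorphism $\varphi^*D\simeq D$ \cite[def. 2.1]{Ked22}.

Let $S=\Spa(A,A^+)$ be a test space. Evaluation of $D$ on $\A_{\cris}(A^+)$ gives a finite projective $\varphi$-module $D(S)$ over $\B^+_{\cris}(A)$, and $\M(D_K)(S)$ is a lattice in $\B_{\dR}(A)\otimes D(S)$; see \cite[\S2]{GR24} and \cite[\S4]{GY24}. Put $\B^+_{\st}(A)=\B^+_{\cris}(A)[v]$ with $v=\log[p^\flat]$, and map it to $\B^+_{\dR}(A)$ using $\log p=0$. As $N$ is nilpotent,
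\[P(S)=(\B^+_{\st}(A)\otimes D(S))^{N=0}\]
is a finite projective $\varphi$-module over $\B^+_{\cris}(A)$ with the same extension to $\B^+_{\st}(A)$ as $D(S)$. It defines a vector bundle $\cE(P(S))$ on $\FF_S$, which we modify along $S$ by the lattice $\M(D_K)(S)$. This gives a tensor functor $D\mapsto W(D)$. A $B$-pair is \emph{semi-stable} if it is isomorphic to some $W(D)$, and \emph{crystalline} if one can take $N=0$.

The next lemma is of a familiar kind (compare \cite[prop. II.2.5]{FS21} and \cite[\S7]{Du26}). We include a proof.

\begin{Lem}\label{growth}
Let $P$ be a finite projective $\B^+_{\cris}(A)$-module with an isomorphism $\varphi^*P\simeq P$. Then $H^0(\FF_S,\cE(P)(j))=P^{\varphi=p^j}$ for $j\gg0$. Hence the sections of $\cE(P)$ with poles along $S$ form the module $P[1/t]^{\varphi=1}$.
\end{Lem}

\begin{proof}
Let $\B_{[a,b]}$ be the ring of functions on the locus $|p|^b\leq|[p^\flat]|\leq|p|^a\neq0$ of $\Spa\A_{\inf}(A^+)$. Then $\B_{[1,\infty]}=\B^+_{\max}(A)$ contains $\B^+_{\cris}(A)$ and is mapped into it by $\varphi$. So we may replace $P$ by its extension to $\B_{[1,\infty]}$. For finite $b$, the ring $\B_{[a,b]}$ is the completion of $\A_{\inf}[1/p,1/[p^\flat]]$ for $\max(|\cdot|_a,|\cdot|_b)$, where
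\[\Big|\sum[x_i]p^i\Big|_c=\sup_i|x_i|^cp^{-i},\qquad |p^\flat|=1/p.\]
The closure of $\A_{\inf}[1/p]$ in it is $\B_{[a,\infty]}$. Let $Q_{[a,b]}$ be the Banach space $\B_{[a,b]}/\B_{[a,\infty]}$.

For $x=\sum[x_i]p^i$, let $x^-$ be the sum of the terms with $x_i\notin A^{\flat+}$. These have $|x_i|\geq1$, so $|x^-|_1\leq|x^-|_p\leq|x|_p$, while $x-x^-\in\A_{\inf}[1/p]$. It follows that $Q_{[1,p]}\to Q_{[p,p]}$ is an isomorphism. Composing it with Frobenius, we get an isomorphism of Banach spaces $\varphi:P\otimes Q_{[1,p]}\to P\otimes Q_{[1,1]}$. The restriction map $\mathrm{res}$ between the same two spaces is bounded, so $\varphi-p^j\,\mathrm{res}$ is injective for $j\gg0$.

A section of $\cE(P)(j)$ is an element $x$ of $P\otimes\B_{[1,p]}$ such that $\varphi(x)=p^jx$ in $P\otimes\B_{[1,1]}$. For $j\gg0$ its image in $P\otimes Q_{[1,p]}$ is zero, so $x\in P^{\varphi=p^j}$.
\end{proof}

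The lemma gives a map $\B_{\cris}\otimes W(D)_{\mathrm e}\to P[1/t]$. It is a morphism of tensor functors on a rigid category, hence an isomorphism. So $W\simeq W(D)$ if and only if there is an isomorphism $\B_{\st}\otimes W_{\mathrm e}\simeq\B_{\st}\otimes D$ which respects $\varphi$, $N$ and the lattices. Our definitions are therefore the usual ones, both for local systems and for $B$-pairs over $K$.

\begin{Prop}\label{ff}
The functor $D\mapsto W(D)$ is fully faithful.
\end{Prop}

\begin{proof}
It is enough to consider morphisms from the unit object, and we may assume that $\fX=\Spf R$ is connected and \'etale over a formal torus. Let $S$ be the test space given by the universal pro-finite \'etale cover of $X$. The module $\B_{\cris}\otimes D(S)$ is the horizontal part of $\cO\B_{\cris}\otimes_{R_0}D$, and $\cO\B_{\cris}^{\pi_1(X)}=R_0[1/p]$ by \cite[prop. 6.2.9]{Bri08}. The invariants of $\B_{\cris}\otimes D(S)$ are thus the horizontal sections of $D$. In particular the functor is faithful.

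By lemma \ref{growth}, a morphism $\one\to W(D)$ gives an invariant element $x$ of $\B_{\st}\otimes D(S)$ with $\varphi(x)=x$ and $Nx=0$, and $x$ determines the morphism. Suppose that $x\neq0$ and view it as a polynomial in $v$. Its leading coefficient is invariant, so it is a nonzero horizontal section of $D$. Such a section vanishes nowhere. The degree of $x$ is therefore unchanged by pullback to a $\Cp$-point of $S$ above a classical point $\Spa L$ of $X$. There the degree is $0$, because $\B_{\st}^{G_L}=L_0$. So $x$ is a horizontal section of $D$. It lies in $\Fil^0D_K$ because $\M$ is fully faithful.
\end{proof}

Consequently, the semi-stable and crystalline conditions are \'etale local on $\fX$ and define classes as in lemma \ref{formal}. We say that a representation of $\pi_1(X)$ is \emph{unramified} if it factors through the quotient $\pi_1(Y)$. An unramified representation with finite image is trivial on an \'etale cover of $\fX$, so it is crystalline.

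\begin{Lem}\label{unram}
A semi-stable character of finite order is unramified.
\end{Lem}

\begin{proof}
Write it as $W(D)$. A tensor power of $D$ is trivial, so $N$ and the filtration are trivial and $D$ is unit-root. By the theorem of Katz and Crew \cite[\S3]{Ked22}, unit-root $F$-isocrystals are equivalent to representations of $\pi_1(Y)$. Here the representation has finite order, so $D$ and $W(D)$ become trivial on a finite \'etale cover of $\fX$.
\end{proof}

\subsection{Local existence of the twist}
We say that $W$ is \emph{almost semi-stable} if $\fX$ has an \'etale covering by finitely many $\fX_i$ such that, on the generic fibre $X_i$ of each, $W(\mu_i^{-1})$ is semi-stable for some character $\mu_i$ of finite order.

\begin{Prop}\label{local}
If $W\neq0$ and $\End(W)$ is semi-stable, then $W\otimes\Lambda$ is almost semi-stable for some $\Lambda$ of rank one.
\end{Prop}

\begin{proof}
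Let $d=\rank(W)$. By proposition \ref{normal}, we may assume that $W^+_{\dR}=\M(M)$ and $\det W\simeq\one(1,m)\otimes\varepsilon$, with $\varepsilon$ of finite order. Then $\det M$ has jumps $m$. Write $\End(W)=W(\cA)$. By proposition \ref{ff}, $\cA$ is an algebra in filtered $(\varphi,N)$-isocrystals, and $\cA_K=\End(M)$. We work \'etale locally on $\fX=\Spf R$, and put $R_E=R_0\otimes_{\Zp}\cO_E$. We will construct $D$ with $\End(D)\simeq\cA$ and $\det W(D)\simeq\one(1,m)$.

\emph{The module.} The map $K_0\otimes_{\Qp}E\to K\otimes_{\Qp}E$ has a retraction, and hence so does $R_E[1/p]\to R\otimes_{\Zp}E$. Extending scalars in $M$ along it, we get a projective $R_E[1/p]$-module $D$ of rank $d$ with $\cA\simeq\End(D)$ as algebras. The ring $R_E$ is regular, $p$-adically complete and finite over $R_0$. So line bundles on $R_E[1/p]$ extend to $R_E$ and are trivial Zariski locally on $\fX$. We may therefore assume that $\det D$ has a basis $b$. By paragraph \ref{SN}, we may also assume that $D\otimes_{K_0}K\simeq M$ as $\cA_K$-modules, and that the Frobenius of $\cA$ is induced by an isomorphism $\Phi:\varphi^*D\to D$.

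\emph{The Frobenius.} Write $(\det\Phi)(b)=xb$. Replacing $\Phi$ by $y\Phi$ multiplies $x$ by $y^d$. Since $R_E$ is formally smooth over $\cO_E$, on each component $x$ is a unit of $R_E$ times a power of a uniformizer of $E$. After adjoining a $d$-th root of this uniformizer, we may assume that $x\in R_E^\times$.

Choose $j$ so that the binomial series for $(1+p^jz)^{1/d}$ lies in $\Zp\langle z\rangle$. The module $(R_E/p^j)b$ is a unit-root $\varphi$-module over $R_0/p^j$. By \cite[prop. 4.1.1]{Kat73}, after a finite \'etale extension of $R_0$ it is obtained from its $\varphi$-invariants by extension of scalars from $\Z/p^j$. By faithful flatness, these invariants are free of rank one over $\cO_E/p^j$. Replace $b$ by a lift of a generator. Then $x\equiv1\bmod p^j$, so $x$ is a $d$-th power, and after rescaling $\Phi$ we have $(\det\Phi)(b)=b$.

\emph{The other structures.} Let $\nabla$ be the integrable connection on $D$ which induces that of $\cA$ and kills $b$. The connections $\varphi^*\nabla$ and $\Phi^{-1}\nabla\Phi$ on $\varphi^*D$ agree on $\End(\varphi^*D)$, and both kill $\varphi^*b$. They are therefore equal, which means that $\Phi$ is horizontal. The monodromy operator of $\cA$ is a derivation, so it is $\ad(N)$ for a unique $N$ of trace zero. By uniqueness, $N$ is horizontal and $N\Phi=p\Phi N$. It is nilpotent, because it has trace zero and $\ad(N)$ is nilpotent. Finally, give $D_K\simeq M$ the filtration of $M$. The two connections on this bundle differ by a scalar form, so transversality holds. Thus $D$ is as required.

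Now $\End(W)\simeq\End(W(D))$ as algebras, so $W\simeq W(D)\otimes\Lambda'$ with $\Lambda'$ of rank one. Taking determinants gives $\Lambda'^{\otimes d}\simeq\varepsilon$. By lemma \ref{rankone}(iii), $\Lambda'$ is a character of finite order.
\end{proof}

\subsection{The obstruction class}
Let $\psi$ be the specialization morphism from the \'etale site of $X$ to that of $Y$, and put $\cR=R^1\psi_*(\Q/\Z)$. A connected smooth formal scheme has connected generic fibre, so $\psi_*(\Q/\Z)=\Q/\Z$. The Leray spectral sequence gives an exact sequence
\begin{multline*}
0\to H^1(Y,\Q/\Z)\to H^1(X,\Q/\Z)\xrightarrow{\,c\,}H^0(Y,\cR)\\
\xrightarrow{\,\partial\,}H^2(Y,\Q/\Z)\to H^2(X,\Q/\Z).
\end{multline*}
Let $\Ob(\fX)$ be the image of $\partial$.

Let $W\neq0$ be almost semi-stable, with characters $\mu_i$. On $X_i\times_XX_j$, the character $\mu_j/\mu_i$ is a summand of $W(\mu_i^{-1})\otimes W(\mu_j^{-1})^\vee$, so it is unramified by lemma \ref{unram}. The $c(\mu_i)$ therefore glue to a section $c(W)\in H^0(Y,\cR)$, which for the same reason does not depend on the choices. We have $c(W\otimes W')=c(W)+c(W')$, and $c(\Schur^u W)=n\,c(W)$ if $\Schur^uW\neq0$. Moreover, $c(W)=0$ if and only if $W$ is semi-stable.

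\begin{Lem}\label{line}
If $\Lambda$ is almost semi-stable of rank one, then $\partial c(\Lambda)=0$.
\end{Lem}

\begin{proof}
Let $q\geq1$ kill all the $\mu_i$. Then $\Lambda^{\otimes q}=W(D)$, where $D$ is \'etale locally a $q$-th power. Its jumps are therefore $qm$ for some $m\in\Z^\Sigma$. Since $D$ has rank one over $E$, it is isoclinic, and its slope is constant on $Y$. After twisting $\Lambda$ by a suitable $\one(a,-m)$, we may assume that $D$ is unit-root with trivial filtration. It then corresponds to a character $\delta$ of $\pi_1(Y)$. Let $D'$ correspond to $s_q(\delta)$. A power of $\Lambda\otimes W(D')^\vee$ is trivial, so this $B$-pair is a character $\mu$ of finite order, and $c(\Lambda)=c(\mu)$.
\end{proof}

If $W\neq0$ and $\End(W)$ is semi-stable, choose $\Lambda$ as in proposition \ref{local} and put
\[o(W)=\partial c(W\otimes\Lambda)\in\Ob(\fX).\]

\begin{Prop}\label{obs}
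The class $o(W)$ does not depend on $\Lambda$. It vanishes if and only if $W(\mu^{-1})$ is semi-stable for some character $\mu$. It is additive in tensor products, is killed by $\rank(W)$, and satisfies $o(\Schur^uW)=n\,o(W)$ if $\Schur^uW\neq0$.
\end{Prop}

\begin{proof}
If $\Lambda'$ is another choice, then $\Lambda\otimes\Lambda'^\vee$ is a summand of $(W\otimes\Lambda)\otimes(W\otimes\Lambda')^\vee$. It is therefore almost semi-stable, and lemma \ref{line} gives the independence. If $W(\mu^{-1})$ is semi-stable, we may take $\Lambda=\mu^{-1}$, so $o(W)=0$. Conversely, if $o(W)=0$, then $c(W\otimes\Lambda)=c(\nu)$ for some $\nu\in H^1(X,\Q/\Z)$. So $W\otimes\Lambda\otimes\nu^{-1}$ is semi-stable, and lemma \ref{formal}(ii) applies. The two formulas follow from those for $c$. In particular $\rank(W)\,o(W)=o(\det W)$, which is zero because $\det W$ has rank one.
\end{proof}

\begin{Cor}\label{finite}
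Let $V\neq0$ be a representation of $\pi_1(X)$ with finite image such that $\End(V)$ is unramified. If some twist of $V$ by a character is semi-stable, then $V(\mu^{-1})$ is unramified for some $\mu$ of finite order.
\end{Cor}

\begin{proof}
On a finite \'etale cover of $\fX$ which trivializes $\End(V)$, the representation $V$ is a sum of copies of one character $\chi$. So $V$ is almost semi-stable. As $o(V)=0$, we have $c(V)=c(\mu)$ with $\mu$ of finite order. Then $\chi\mu^{-1}$ is unramified, so $V(\mu^{-1})$ is trivial on a further finite \'etale cover of $\fX$.
\end{proof}

\subsection{Vanishing of the obstruction group}

\begin{Prop}\label{vanish}
The group $\Ob(\fX)$ is $p$-primary torsion. It is zero if $\fX$ is affine, if $\dim Y\leq1$, or if $\fX$ is proper and $e<p-1$.
\end{Prop}

\begin{proof}
The group $H^0(Y,\cR)$ is torsion, and $\cR[q]=R^1\psi_*(\Z/q)$. Line bundles on generic fibres are trivial Zariski locally on the formal model. By Kummer theory, $R^1\psi_*\bmu_q$ is therefore the sheaf associated to $\Spf R\mapsto R[1/p]^\times/q$. If $p\nmid q$, this is the constant sheaf generated by $\pi$, so $R^1\psi_*(\Z/q)$ is the pullback of the corresponding sheaf for $\Spf\cO_K$. Since $Y$ is geometrically connected and $H^2(k,\Z/q)=0$, all its sections come from $H^1(K,\Z/q)$. Hence $\Ob(\fX)\subset H^2(Y,\Qp/\Zp)$.

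If $Y$ is affine, the last group is zero by the Artin-Schreier sequence. If $Y$ is a proper curve, then $H^2(Y_{\bar k},\Qp/\Zp)=0$ and $H^1(Y_{\bar k},\Qp/\Zp)$ is divisible of finite corank. Frobenius minus $1$ has finite kernel on this group, since the Jacobian has finitely many $k$-points, so it is surjective. Again $H^2(Y,\Qp/\Zp)=0$. A curve which is not proper is affine, so the case $\dim Y\leq1$ is settled.

Now let $\fX$ be proper and let $e<p-1$. Then $\zeta_p\notin K$, so $H^1(K,\Qp/\Zp)$ is divisible by local class field theory. Its image in the $p$-primary part of $H^0(Y,\cR)$ is thus a direct summand. To see that the complement is zero, it suffices to prove that
\[H^1(K,\Z/p)\to H^0(Y,R^1\psi_*(\Z/p))\]
is surjective. Put $K'=K(\zeta_p)$. Since $[K':K]$ is prime to $p$, we may replace $K$ by its maximal unramified extension in $K'$ and take invariants afterwards.

Let $\Delta=\Gal(K'/K)$, which has order $\delta$ dividing $p-1$. Let $\pi'$ be a uniformizer of $K'$, and let $\theta:\Delta\to\Fp^\times$ be the injective character $\sigma\mapsto\sigma(\pi')/\pi'\bmod\pi'$. The $\pi'$-adic valuation of $\lambda=\zeta_p-1$ is $s=e\delta/(p-1)$, so $\Delta$ acts on $\bmu_p$ by $\theta^s$. Our hypothesis says that
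\[0<s<\delta.\]
Write $R'=R\otimes_{\cO_K}\cO_{K'}$ and let $\cK$ be the sheaf associated to $\Spf R\mapsto R'[1/p]^\times/p$. Then $R^1\psi_*(\Z/p)$ is the $\theta^s$-eigensheaf of $\cK$.

For $i\geq1$, let $\cK^i$ be the image of $1+\pi'^iR'$. The group $\Delta$ acts trivially on $\cK/\cK^1$, so the eigensheaf lies in $\cK^1$. We have $\cK^{ps}=0$, because the equation $(1+\lambda z)^p=1+\lambda^pb$, divided by $\lambda^p$, reduces modulo $\pi'$ to the \'etale equation $z^p-z=b$. For $0<i<ps$, the map $a\mapsto1+\pi'^ia$ is a surjection $\cO_Y\to\cK^i/\cK^{i+1}$, and $\Delta$ acts on the target by $\theta^i$. This map is bijective if $p\nmid i$. Indeed, if $y-1$ has $\pi'$-adic valuation $j\geq0$, then $y^p-1$ has valuation $pj$ if $j<s$, and at least $ps$ otherwise.

Only the indices $i\equiv s\bmod\delta$ contribute to the eigensheaf. None of them is divisible by $p$: if $i=pj$, then $j\equiv s\bmod\delta$ and $0<j<s<\delta$, which is impossible. So the eigensheaf has a finite filtration whose graded pieces are copies of $\cO_Y$. As $H^0(Y,\cO_Y)=k$, the leading term of a global section is that of an element of the $\theta^s$-eigenspace of $K'^\times/p$. This eigenspace is $H^1(K,\Z/p)$. We subtract that element and conclude by induction on $i$.
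\end{proof}

\subsection{Tensor products and Schur $B$-pairs}

\begin{Thm}\label{main}
Let $W$ and $W'$ be $B^{\otimes E}_{|X}$-pairs of ranks $d,d'\geq1$ such that $W\otimes W'$ is semi-stable (resp.\ crystalline). The class $o(W)$ lies in the kernel of $H^2(Y,\Qp/\Zp)\to H^2(X,\Qp/\Zp)$ and is killed by $\gcd(d,d')$. It vanishes if and only if $W(\mu^{-1})$ and $W'(\mu)$ are semi-stable (resp.\ crystalline) for some character $\mu$ with coefficients in a finite extension of $E$. This happens if \textup{(i)} $\fX$ is affine, \textup{(ii)} $\dim Y\leq1$, \textup{(iii)} $\fX$ is proper and $e<p-1$, or \textup{(iv)} $p\nmid\gcd(d,d')$.
\end{Thm}

\begin{proof}
By lemma \ref{formal}(i), the classes $o(W)$ and $o(W')$ are defined. Their sum is $o(W\otimes W')=0$, so $o(W)$ is killed by both $d$ and $d'$. The semi-stable case now follows from propositions \ref{obs} and \ref{vanish} and lemma \ref{formal}(ii).

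Suppose that $W\otimes W'$ is crystalline and that $W(\mu^{-1})=W(D)$. Then $\End(W)$ is crystalline, so $\ad(N)=0$ on $\End(D)$ by proposition \ref{ff}. The operator $N$ is scalar and nilpotent, hence zero. So $W(\mu^{-1})$ is crystalline, and so is $W'(\mu)$.
\end{proof}

\begin{Thm}\label{schur}
Let $u$ be a partition of $n$, and let $W$ be a $B^{\otimes E}_{|X}$-pair of rank $d\geq r(u)$ such that $\Schur^u(W)$ is semi-stable (resp.\ crystalline). Then $o(W)$ is killed by $\gcd(d,n)$, and it vanishes if and only if some $W(\mu^{-1})$ is semi-stable (resp.\ crystalline). This happens in cases \textup{(i)}, \textup{(ii)} and \textup{(iii)} of theorem \ref{main}, and also if $p\nmid\gcd(d,n)$.
\end{Thm}

\begin{proof}
The proof is the same, using $n\,o(W)=o(\Schur^uW)=0$.
\end{proof}

\begin{Cor}\label{groups}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Let $T$ be a central torus of a linear algebraic group $G$ over $E$, and let $\rho:\pi_1(X)\to G(E)$ be continuous. If $\rho\bmod T$ is semi-stable (resp.\ crystalline) in every representation of $G/T$, then there are a finite extension $F/E$ and a continuous homomorphism $z:\pi_1(X)\to T(F)$ such that $z^{-1}\rho$ is semi-stable (resp.\ crystalline) in every representation of $G$.
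\end{Cor}

\begin{proof}
We may assume that $T$ is split. Choose a basis $(\chi_i)$ of its character group, and nonzero representations $V_i$ of $G$ on which $T$ acts by $\chi_i$. Theorem \ref{main}, applied to $V_i\otimes V_i^\vee$, gives characters $\mu_i$ of $\pi_1(X)$. Define $z$ by $\chi_i\circ z=\mu_i$. Every representation of $G$ is a sum of representations $V$ on which $T$ acts by a character. Let $U$ be a tensor product of copies of the $V_i$ and $V_i^\vee$ with the same character as $V$. Then $V$ is a summand of $(V\otimes U^\vee)\otimes U$, and $z^{-1}\rho$ has the required property in both factors.
\end{proof}

\subsection{Proper bases}
Fix a prime $\ell\neq p$ and identify $\Qpbar$ with $\overline{\Q}_\ell$. On a smooth, geometrically connected variety over $k$, every overconvergent $F$-isocrystal with coefficients in $\Qpbar$ has a \emph{companion}. This is a semisimple lisse Weil $\overline{\Q}_\ell$-sheaf with the same Frobenius polynomials at closed points, and it is unique by Chebotarev's theorem. For irreducible objects with determinant of finite order, existence is \cite[thm. 4.2]{AE19}. Every irreducible object is a constant twist of one of these \cite[lemma 6.1]{Abe18}.

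\begin{Thm}\label{proper}
Suppose that $\fX$ is proper. In theorems \ref{main} and \ref{schur}, the character $\mu$ always exists after pullback to a finite \'etale cover of $\fX$. It exists on $X$ itself for all $W,W'$ as in theorem \ref{main} if and only if $H^2(\pi_1(Y),\Q/\Z)\to H^2(\pi_1(X),\Q/\Z)$ is injective.
\end{Thm}

\begin{proof}
We may assume that $W$ is almost semi-stable. Cover $Y$ by finitely many nonempty affine open sets $Y_i$, with generic fibres $X_i$, and put $Y_{ij}=Y_i\cap Y_j$. By proposition \ref{vanish}, $c(W)|_{Y_i}=c(\mu_i)$ for a character $\mu_i$ of finite order on $X_i$. Write $W(\mu_i^{-1})=W(D_i)$. Then $\chi_{ij}=\mu_j/\mu_i$ is a character of $\pi_1(Y_{ij})$ of finite order, and $D_i\simeq D_j\otimes\chi_{ij}$ on $Y_{ij}$.

The isocrystal of $\chi_{ij}$ is overconvergent, being a summand of a finite \'etale direct image of the unit object. So $D_i|_{Y_{ij}}$ is overconvergent within $Y_j$ for every $j$. These structures glue, because forgetting overconvergence is fully faithful \cite[\S5]{Ked22}. As $Y$ is proper, $D_i$ is an overconvergent $F$-isocrystal on $Y_i$. Its companion $\cL_i$ satisfies $\cL_i\simeq\cL_1\otimes\chi_{i1}$ on $Y_{i1}$.

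Let $\rho$ be an irreducible constituent of $\cL_1$, of rank $r$, twisted by a constant so that $\det\rho$ has finite order. It is a continuous representation of $\pi_1(Y_1)$ \cite[1.3.4, 1.3.14]{Del80}, and $\rho\otimes\chi_{i1}$ extends to $\pi_1(Y_i)$ for every $i$. The projectivization of $\rho$ is thus unramified on all of $Y$ and factors through $\pi_1(Y)$. The map $\SL_r\to\PGL_r$ is a local isomorphism of $\ell$-adic Lie groups. So there is a connected finite \'etale cover $\fX'\to\fX$ on which the projectivization lifts to a representation $\rho'$ of $\pi_1(Y')$ in $\SL_r$. We denote pullbacks to $\fX'$ by primes.

On $Y_1'$ we have $\rho=\rho'\otimes\nu$, and $\nu$ has finite order since $\nu^r=\det\rho$. The character $\nu\chi_{i1}$ extends to $\pi_1(Y_i')$, so $\mu_i'=\mu_i\cdot\nu\chi_{i1}$ is a character on $X_i'$ with $c(\mu_i')=c(W)$. The ratio $\mu_i'/\mu_j'$ is unramified, and it is trivial over the dense open set $Y_1'\cap Y_{ij}'$, where both characters equal $\mu_1\nu$. Hence it is trivial. All intersections of the $X_i'$ are nonempty and connected, so the \v{C}ech group $\check H^2$ of this covering with coefficients in $\Q/\Z$ is zero. The $\mu_i'$ therefore come from a class $\mu\in H^1(X',\Q/\Z)$. Then $W(\mu^{-1})$ is semi-stable on $X'$, and the first claim follows as in theorem \ref{main}.

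For $Z=X$ or $Y$, the Hochschild-Serre spectral sequence identifies $H^2(\pi_1(Z),\Q/\Z)$ with the group of classes in $H^2(Z,\Q/\Z)$ which die on a finite \'etale cover. So we have shown that $o(W)$ lies in the kernel of the map in the statement. If this map is injective, then $o(W)=0$.

Conversely, let $\alpha\neq0$ be in the kernel, and represent it by a cocycle on a finite quotient of $\pi_1(Y)$. The twisted regular representation of this quotient is a projective representation with class $\alpha$. Since $\alpha$ dies on $\pi_1(X)$, rescaling by roots of unity turns it into a representation $V$ of $\pi_1(X)$ with finite image. Then $V\otimes V^\vee$ is unramified, hence crystalline. If $V$ had a semi-stable twist, corollary \ref{finite} would give $\alpha=0$.
\end{proof}

\section{Optimality of the hypotheses}

Let $H$ be the group of unipotent upper triangular matrices in $\GL_3(\Fp)$. Its centre $C\simeq\Z/p$ is also its commutator subgroup, and $H/C=(\Z/p)^2$. The class of this central extension is the cup product of the two coordinates. Let $L$ be a faithful irreducible representation of $H$. It has dimension $p$, and $C$ acts on it by a nontrivial character.

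\subsection{Projective examples}

\begin{Prop}\label{ex1}
Suppose that $e\geq p-1$ and $h\geq2$. There are a projective $\fX$ with $\dim Y=h$ and a homomorphism $\pi_1(X)\to H$, unramified modulo $C$, such that $L$ has no semi-stable twist over any finite extension of $K$.
\end{Prop}

\begin{proof}
Since $\pi^{p-1}$ divides $p$, the classification of Tate and Oort \cite{TO70} gives a commutative group scheme $G_0=\Spec\cO_K[x]/(x^p-\pi^{p-1}x)$. The section $x=\pi$ defines a homomorphism $C\to G_0$, which is an isomorphism over $K$ and is trivial over $k$. Let $G$ be the quotient of $H\times G_0$ by the antidiagonal copy of $C$. It is finite and flat, with
\[G_K=H,\qquad G/G_0=H/C,\qquad G_k=H/C\times G_{0,k}.\]

We apply the Godeaux-Serre construction, as in \cite{Ray79} and \cite[\S2]{BMS18}. Let $G$ act by left multiplication on the endomorphism ring $M$ of the module underlying its regular representation. Let $P$ be the projective space of lines in $(M\oplus\cO_K)^{h+1}$. The action is free on the open set $P^\circ$ where at least one matrix and at least one scalar are invertible, and the complement has codimension $h+1$ in each fibre. The quotient $P/G$ is projective and $P^\circ/G$ is smooth. By Bertini's theorem over finite fields \cite{Poo04}, there are $\dim P_k-h$ hypersurface sections of $(P/G)_k$ whose intersection lies in $P^\circ/G$ and is smooth of dimension $h$. Lifting their equations gives a smooth projective $\cO_K$-scheme $\fX$, which we identify with its completion. Its preimage $Z\subset P$ is a complete intersection of relative dimension $h$ and a $G$-torsor over $\fX$.

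In particular $H^0(Z_k,\cO)=k$, so $Y$ is geometrically connected. The torsor $Z_K$ defines $\pi_1(X)\to H$. This is unramified modulo $C$ because $Z/G_0$ is \'etale over $\fX$. By the Lefschetz theorem $Z_{\bar K}$ is simply connected, so $\pi_1(X_{\bar K})=H$. All of this is preserved by finite extensions of $K$.

Suppose that $L$ has a semi-stable twist. By corollary \ref{finite}, $L(\mu^{-1})$ is unramified for some $\mu$ of finite order. The restriction of $\mu$ to $\pi_1(X_{\bar K})=H$ factors through $H/C$. After a finite extension of $K$, the character $\mu$ itself factors through $H/C$ and is unramified. Then $L$ is unramified. As $L$ is faithful, $Z_K$ extends to an \'etale $H$-torsor $Z'$ over $\fX$. Since $Z'$ is normal and $Z$ is finite over $\fX$, the identity of $Z_K$ extends to a map $Z'\to Z$, equivariant for $H\to G$. So $Z$ is the torsor induced from $Z'$, and $Z_k\simeq(Z'_k/C)\times G_{0,k}$. This contradicts $H^0(Z_k,\cO)=k$.
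\end{proof}

\subsection{Examples over an arbitrary $K$}

\begin{Prop}\label{ex2}
If $\fX$ is not required to be projective, then proposition \ref{ex1} holds for every $K$.
\end{Prop}

\begin{proof}
It is enough to treat $K=\Qp$. By Deuring's theorem, there is an elliptic curve $J$ over $\Fp$ with exactly $p$ rational points. Its Lang isogeny gives a class $\chi\in H^1(J,\Z/p)$ which is nonzero over $\overline{\mathbf F}_p$. Cover $J$ by two affine open sets $J_1,J_2$, and let $a\in\cO(J_1\cap J_2)$ represent the image $\eta$ of $\chi$ in $H^1(J,\cO)$. Lift $J$ to a formal curve over $\Zp$, and lift $a$ to a function $\tilde a$. Let $\fX_i$ be the formal affine line over the lift of $J_i$, with coordinate $T_i$. Glue $\fX_1$ and $\fX_2$ by
\[T_2=(1+p\tilde a)T_1.\]
The result is a smooth formal scheme $\fX$ with special fibre $Y=J\times\A^1$. Let $T$ be the coordinate of $\A^1$.

Let $\delta$ denote the Artin-Schreier boundary maps, and let $\beta$ denote the Mayer-Vietoris boundary maps for the covering $(\fX_1,\fX_2)$. In $H^2(Y,\Z/p)$ we have
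\[\alpha:=\delta(T)\cup\chi=\delta(T\eta)=\pm\beta(\delta(aT)).\]
We claim that $\alpha$ dies on $X$. We may check this over $\Qp(\zeta_p)$, whose degree is prime to $p$. With $\lambda=\zeta_p-1$, we have $p/\lambda^{p-1}\equiv-1\bmod\lambda$, and so
\[\frac{1+\lambda T_2}{1+\lambda T_1}=1+\lambda^pb\quad\text{with}\quad b\equiv-aT\bmod\lambda.\]
As in the proof of proposition \ref{vanish}, the Kummer class of $1+\lambda^pb$ is the pullback of $\delta(-aT)$ to $X_1\cap X_2$. This pullback is thus the difference of a class on $X_2$ and a class on $X_1$. It is killed by $\beta$, which proves the claim.

Since $H^2(\pi_1(X),\Z/p)$ injects into $H^2(X,\Z/p)$, the unramified homomorphism $(\delta(T),\chi):\pi_1(X)\to H/C$ lifts to $H$. Suppose that $L$ has a semi-stable twist over a finite extension of $\Qp$. By corollary \ref{finite}, the projective representation of $H/C$ on $L$ then lifts to a linear representation of
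\[\pi_1(Y_{\bar k})=\pi_1(\A^1_{\bar k})\times\pi_1(J_{\bar k}).\]
The product formula holds because $J$ is proper. This group contains commuting elements with images $(1,0)$ and $(0,1)$ in $H/C$. But any two matrices which lift the action of these images have a nontrivial scalar as their commutator, a contradiction. For $h>2$, take the product of $\fX$ with a formal affine space, and apply the same argument on the zero section.
\end{proof}

\subsection{Conclusion}

\begin{Thm}\label{sharp}
Let $K$ be arbitrary, let $h\geq2$, and let $d,d'$ be positive multiples of $p$. There exist $\fX$ with $\dim Y=h$ and representations $V,V'$ of $\pi_1(X)$ with finite image, of dimensions $d,d'$, such that $V\otimes V'$ is crystalline, $\Schur^u(V)$ is crystalline whenever $p\mid n$, and $V$ has no semi-stable twist over any finite extension of $K$. If $e\geq p-1$, then $\fX$ can be taken to be projective.
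\end{Thm}

\begin{proof}
In proposition \ref{ex1} or \ref{ex2}, take $V=L^{\oplus d/p}$ and $V'=(L^\vee)^{\oplus d'/p}$. The group $C$ acts trivially on $V\otimes V'$, and also on $\Schur^u(V)$ if $p\mid n$. These representations are unramified with finite image, hence crystalline. A semi-stable twist of $V$ would have a semi-stable twist of $L$ as a direct summand.
\end{proof}

\end{document}
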